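\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{hyp}[equation]{Hypothesis}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\def\CC{{\mathcal{C}}}
\def\CE{{\mathcal{E}}}
\def\CF{{\mathcal{F}}}
\def\CI{{\mathcal{I}}}
\def\CM{{\mathcal{M}}}
\def\bF{{\mathbb F}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\fa{{\mathfrak a}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}
\def\Proj{\operatorname{Proj}\nolimits}
\def\res{\operatorname{res}\nolimits}
\def\tr{\operatorname{tr}\nolimits}
\def\HHH{\operatorname{H}\nolimits}
\def\Tate{\widehat{\operatorname{H}}{}}
\def\Hom{\operatorname{Hom}\nolimits}
\def\End{\operatorname{End}\nolimits}
\def\Homul{\operatorname{\underline{Hom}}\nolimits}
\def\Endul{\operatorname{\underline{End}}\nolimits}
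\def\stmodg{\mathbf{stmod}(kG)}
\def\hgs{\HHH^*(G,k)}

\begin{document}

\title[Endomorphisms of the trivial module as fractions]
{Endomorphisms of the trivial module as fractions:
a short proof of a theorem of Carlson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field of characteristic $p>0$, and let $G$ be a finite
group with no maximal elementary abelian $p$-subgroup of rank less
than 3. Carlson proved that if the stable module category is localized
away from finitely many closed points of $\Proj \HHH^*(G,k)$, then the
endomorphism ring of the trivial module is local, and its maximal ideal
is nilpotent of degree bounded in terms of $G$ and $p$. We give a short
proof, with an explicit bound, that uses only finitely generated
modules. We also prove that the maximal ideal is not finitely generated
when the set of points is nonempty, and that its square is zero when
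$\HHH^*(G,k)$ is Cohen--Macaulay.
\end{abstract}
\maketitle

\section{Introduction}
Let $k$ be a field whose characteristic $p$ divides the order of a
finite group $G$, and let $V$ be a closed subset of
$V_G(k)=\Proj\hgs$. Factoring out of $\stmodg$ the modules supported in
$V$ gives a tensor triangulated category $\CC_V$. The ring
$\End_{\CC_V}(k)$ acts on all of its morphism groups. This ring is also
the stable endomorphism ring of Rickard's idempotent module $\CF_V$
\cite{R}.

Assume that $V$ is a finite set of closed points and that every maximal
elementary abelian $p$-subgroup of $G$ has rank at least three. The main
theorem of Carlson's paper \cite[Theorem 5.4]{Cend} says that
$\End_{\CC_V}(k)$ is then a local ring, and that its maximal ideal $\CI$
satisfies $\CI^B=0$ for some $B$ depending only on $G$ and $p$. His
proof starts from a model, built in \cite{Cneg}, of the module $\CF_V$
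for an elementary abelian group and a single point. He lifts
endomorphisms to chain maps with controlled images, passes to several
points by pushouts and flat subalgebras, and reaches general groups
through his nilpotence theorem for maps between modules \cite{CQ}.

The proof in this paper needs none of these steps. Clearing denominators
turns an endomorphism of $k$ into a fraction of cohomology classes. On
an elementary abelian subgroup of rank at least three, the fraction is a
rational function on projective space with finitely many poles, so it is
a constant. The constant is the same for all of these subgroups. If it
is zero, then the numerator is nilpotent by Quillen's theorem. A tensor
product argument then gives $\CI^{rN}=0$, where $r$ is the $p$-rank of
$G$ and $N$ is the nilpotence degree of the nilradical of the even
cohomology ring. The field $k$ need not be algebraically closed.

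The individual devices are known. Clearing denominators is the usual way
to compute $\End_{\CC_V}(k)$ when $V$ is a hypersurface (see \cite{R},
\cite[Section 5]{Cneg} and \cite[Lemma 7.2]{Cend}). Our point is that
for finite $V$ it still determines the ring up to a nilpotent ideal.
Comparing endomorphisms of the unit with functions on an open set, and
proving nilpotence by tensoring factorizations, are ideas from tensor
triangular geometry \cite{Bspec, Bpic}. The constants are matched along
chains of subgroups as in \cite[Proposition 5.3]{Cend}, where the
argument is attributed to Alperin \cite{Alp}. We give the proofs in each
case.

Section 2 lists the textbook facts that we use, and Section 3 is the
whole proof of Carlson's theorem. The last two sections are independent
supplements. The abstract and introduction of \cite{Cend} also assert
that $\CI$ is infinitely generated. For elementary abelian groups this
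is visible in the model of $\CF_V$, but we have not found an argument
there for general $G$, and Section 4 supplies one. Section 5 recovers
the sharper bound $\CI^2=0$ of \cite[Theorem 4.3]{Cend} for elementary
abelian groups, and extends it to groups with Cohen--Macaulay
cohomology.

\section{Background}
General references for this section are \cite{Bbook, CTVZ, Ev}. Let
$A=\bigoplus_{i\ge0}\HHH^{2i}(G,k)$. This is a finitely generated
commutative $k$-algebra with $\Proj A=V_G(k)$. Elements of graded rings
and modules are always taken to be homogeneous. If $E$ is an elementary
abelian $p$-subgroup of rank $s$, let $S_E$ be the quotient of
$\HHH^*(E,k)$ by its nilradical, a polynomial ring in $s$ variables.
Restriction gives a homomorphism $\rho_E:A\to S_E$. By the
Evens--Venkov theorem, $S_E$ is a finitely generated $A$-module.

\begin{thm}\label{thm:quillen} \cite{Q}
The Krull dimension of $A$ is the $p$-rank $r$ of $G$. An element
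$h\in A$ is nilpotent if and only if $\rho_E(h)=0$ for every maximal
elementary abelian $p$-subgroup $E$.
\end{thm}

The support variety $V_G(M)$ of a finitely generated module $M$ is the
closed subset of $V_G(k)$ defined by the annihilator of
$\operatorname{Ext}^*_{kG}(M,M)$. It satisfies
$V_G(M\otimes M')=V_G(M)\cap V_G(M')$. An element $\zeta\in A$ of degree
$n>0$ lies in a triangle
\[
K_\zeta\longrightarrow k\overset{\zeta}{\longrightarrow}\Omega^{-n}(k)
\longrightarrow\Omega^{-1}(K_\zeta)
\]
in $\stmodg$, and $V_G(K_\zeta)$ is the set $V_G(\zeta)$ of primes
containing $\zeta$.

Let $\CM_V$ be the thick tensor ideal of finitely generated modules $M$
with $V_G(M)\subseteq V$, and let $\CC_V$ be the Verdier quotient
$\stmodg/\CM_V$. A morphism in $\CC_V$ is a fraction $\nu\mu^{-1}$ in
which the cone of $\mu$ lies in $\CM_V$. A map in $\stmodg$ becomes zero
in $\CC_V$ exactly when it factors through an object of $\CM_V$. As in
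any tensor triangulated category, the composition of endomorphisms of
$k$ equals their tensor product, and
\[
R=\bigoplus_{i\ge0}\Hom_{\CC_V}(k,\Omega^{-2i}(k))
\]
is a commutative graded ring. It is an $A$-algebra, and
$R^0=\End_{\CC_V}(k)$. In equations in $R$, an element of $A$ stands for
its image.

We need one fact about $p$-groups. A $p$-group with no noncyclic abelian
normal subgroup is cyclic, dihedral, semidihedral or generalized
quaternion \cite[Theorem 5.4.10]{Gor}. These groups have rank at most
two. So a $p$-group of rank at least three has a normal elementary
abelian subgroup of order $p^2$.

\section{The main theorem}
The following is assumed for the rest of the paper.

\begin{hyp}\label{hyp}
The set $V\subset V_G(k)$ consists of finitely many closed points, and
no maximal elementary abelian $p$-subgroup of $G$ has rank less than
three.
\end{hyp}

Let $\fa\subset A$ be the ideal of the elements of positive degree that
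lie in every prime in $V$.

\begin{lemma}\label{lem:frac}
For $\zeta\in\fa$, the map $A[\zeta^{-1}]\to R[\zeta^{-1}]$ is an
isomorphism. In particular, for each $\theta\in R$ there are $m>0$ and
$h\in A$ with $\zeta^m\theta=h$.
\end{lemma}

\begin{proof}
If $X\in\CM_V$, then some power of $\zeta$ acts as zero on $X$, and so
annihilates every stable map to or from $X$. An element of the kernel of
$A\to R$ factors through such an $X$. This proves injectivity. Now write
$\theta=\nu\mu^{-1}$, with a triangle
$L\overset{\mu}{\to}k\overset{\gamma}{\to}X\to\Omega^{-1}(L)$ and
$X\in\CM_V$. For large $m$ we have $\gamma\zeta^m=0$, so
$\zeta^m=\mu\beta$ for some $\beta$ in $\stmodg$. Then
$\theta\zeta^m=\nu\beta$ comes from $A$.
\end{proof}

\begin{lemma}\label{lem:torsion}
Let $T$ be the ideal of those elements of $R^0$ that are annihilated by
a power of each $\zeta\in\fa$. Then $T^r=0$.
\end{lemma}

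\begin{proof}
Start with $W_0=V_G(k)$, which has dimension $r-1$. Given $W_{i-1}$, use
prime avoidance to choose $\zeta_i\in\fa$ that vanishes identically on
no irreducible component of $W_{i-1}$, other than those contained in
$V$. Put $W_i=W_{i-1}\cap V_G(\zeta_i)$. The components of $W_i$ not
contained in $V$ have dimension at most $r-1-i$. Hence $W_r=V$.

Let $\theta_1,\dots,\theta_r\in T$, and choose $m>0$ with
$\zeta_i^m\theta_i=0$ for all $i$. Then $\theta_i$ factors in $\CC_V$
through $K_{\zeta_i^m}$. So
$\theta_1\cdots\theta_r=\theta_1\otimes\dots\otimes\theta_r$ factors
through $K_{\zeta_1^m}\otimes\dots\otimes K_{\zeta_r^m}$. This module
has variety $W_r=V$, and it is therefore zero in $\CC_V$.
\end{proof}

Let $E$ be an elementary abelian $p$-subgroup of rank at least two.
Because $S_E$ is finite over $A$ and $V$ is finite, the Krull dimensions
satisfy
\begin{equation}\label{eq:dim}
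\dim S_E/\fa S_E\ \le\ \dim A/\fa\ \le\ 1.
\end{equation}
Thus $\rho_E(\fa)\neq0$. By Lemma \ref{lem:frac}, $\rho_E$ extends
uniquely to a ring homomorphism $\lambda_E$ from $R$ to the field of
fractions of $S_E$. For any $\zeta\in\fa$ with $\rho_E(\zeta)\ne0$,
\begin{equation}\label{eq:lambda}
\lambda_E(\theta)=\rho_E(h)/\rho_E(\zeta)^m
\qquad\text{if } \zeta^m\theta=h.
\end{equation}

\begin{prop}\label{prop:const}
For $\theta\in R^0$, the fraction $\lambda_E(\theta)$ lies in $k$ and is
the same for all elementary abelian $p$-subgroups $E$ of rank at least
two.
\end{prop}

\begin{proof}
First let $E$ have rank $s\ge3$, and write $\lambda_E(\theta)=f/g$ in
lowest terms. By Lemma \ref{lem:frac}, $g$ divides a power of
$\rho_E(\zeta)$ for every $\zeta\in\fa$. An irreducible factor $\pi$ of
$g$ would give $\fa S_E\subseteq(\pi)$. This contradicts \eqref{eq:dim},
since $\dim S_E/(\pi)=s-1\ge2$. So $\lambda_E(\theta)$ is a polynomial.
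It has degree zero, and hence lies in $k$.

If $F\le E$ has rank at least two and $\lambda_E(\theta)=c\in k$, then
$\lambda_F(\theta)=c$. To see this, take $\zeta$ in \eqref{eq:lambda}
with $\rho_F(\zeta)\ne0$ and restrict the equation
$\rho_E(h)=c\rho_E(\zeta)^m$ to $F$. By Hypothesis \ref{hyp}, it follows
that all of the fractions are constants, and that they agree along
inclusions. They also agree on conjugate subgroups, because $G$ acts
trivially on $A$.

It remains to compare the subgroups $E$ of rank at least three in one
Sylow $p$-subgroup $P$. Fix a normal elementary abelian subgroup $U$ of
$P$ of order $p^2$. The $p$-group $E/C_E(U)$ embeds in $GL_2(\bF_p)$, so
it has order at most $p$. Hence
\[
E\ \ge\ C_E(U)\ \le\ C_E(U)\,U\ \ge\ U
\]
is a chain of elementary abelian subgroups of rank at least two, and
$\lambda_E(\theta)=\lambda_U(\theta)$.
\end{proof}

Let $N$ be the least positive integer such that the $N$th power of the
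nilradical of $A$ is zero. Since $\bF_p$ is perfect, this nilradical is
obtained by extending scalars from the case $k=\bF_p$. So $N$ depends
only on $G$ and $p$.

\begin{thm}\label{thm:main}
Under Hypothesis \ref{hyp}, the ring
$\End_{\CC_V}(k)\cong\Endul_{kG}(\CF_V)$ is local with residue field
$k$, and its maximal ideal $\CI$ satisfies $\CI^{rN}=0$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:const}, all of the $\lambda_E$ restrict to the
same $k$-algebra homomorphism $R^0\to k$. Let $\CI$ be its kernel. Given
$\theta\in\CI$ and $\zeta\in\fa$, write $\zeta^m\theta=h$ with $h\in A$.
Then $\rho_E(h)=\rho_E(\zeta)^m\lambda_E(\theta)=0$ for every maximal
$E$, so $h$ is nilpotent by Theorem \ref{thm:quillen}. Consequently, a
product of $N$ elements of $\CI$ is annihilated by a power of $\zeta$.
That is, $\CI^N\subseteq T$, and $\CI^{rN}=0$ by Lemma
\ref{lem:torsion}. As $R^0/\CI=k$, the ring is local.
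\end{proof}

\begin{rem}
In \cite[Definition 5.2]{Cend} the ideal $\CI$ is defined as the kernel
of restriction to a flat subalgebra whose variety misses $V$. Over such
a subalgebra $\CF_V$ is stably isomorphic to $k$, so restriction is a
$k$-algebra homomorphism $R^0\to k$. By the theorem there is only one
such homomorphism. Hence the two definitions agree for every choice of
subalgebra.
\end{rem}

\section{Infinite generation}
Here we show that $\CI$ is not finitely generated if $V\ne\emptyset$.
(For empty $V$ we have $R^0=k$.) By duality, the problem comes down to
finding enough cohomology in degrees congruent to $-2$ modulo a given
integer.

We recall some facts from \cite{R}. For each closed $W\subseteq V_G(k)$,
the stable category of all $kG$-modules has a triangle
\[
\CE_W\overset{\sigma}{\longrightarrow}k\longrightarrow\CF_W
\longrightarrow\Omega^{-1}(\CE_W)
\]
such that $\CE_W\otimes\CF_W=0$, and $\sigma\otimes M$ is an isomorphism
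for $M\in\CM_W$. We have $\CE_W\otimes\CE_{W'}\cong\CE_{W\cap W'}$ and
$\CE_\emptyset=0$. As an $A$-module, $R$ is the part of
$\Tate^*(G,\CF_V)$ in nonnegative even degrees. If $\xi\in A$ has
positive degree and $V_G(\xi)\cap V=\emptyset$, then
$K_\xi\otimes\CE_V\cong K_\xi\otimes\CE_{V_G(\xi)}\otimes\CE_V=0$. So
$\xi$ acts invertibly on $\CE_V$.

The first lemma is an elementary fragment of the results of Benson and
Greenlees \cite{BG} on the cohomology of idempotent modules.

\begin{lemma}\label{lem:krull}
Let $\fp\in V$. If $v\in A$ is nonzero in $A_\fp$, then $v\sigma\ne0$,
where $\sigma:\CE_V\to k$.
\end{lemma}

\begin{proof}
For a finitely generated module $M$, the $A_\fp$-module
$Y(M)=\Tate^*(G,M)_\fp\cong\HHH^*(G,M)_\fp$ is finitely generated. We
have $vY(k)\ne0$. Choose $M$ with $vY(M)\ne0$ and with $V_G(M)$ minimal.
Let $z\in\fp$. By Krull's intersection theorem,
$vY(M)\not\subseteq z^mY(M)$ for some $m$. The long exact sequence
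embeds $Y(M)/z^mY(M)$ in $Y(M\otimes K_{z^m})$, so
$vY(M\otimes K_{z^m})\ne0$. By minimality, $V_G(M)\subseteq V_G(z)$.
Hence $V_G(M)\subseteq\{\fp\}$, and $\sigma\otimes M$ is an isomorphism.
Since $v\otimes M\ne0$, we get $v\sigma\neq0$.
\end{proof}

Fix a maximal elementary abelian $p$-subgroup $E$. Let $D$ be the normal
subgroup of $N_G(E)$ formed by the elements that act on $E$ as scalars.
Reduction to this subgroup is a method of Carlson and Benson
\cite{Cdec, Bprin}. The index of $C_G(E)$ in $D$ is prime to $p$. So $E$
is central in a Sylow $p$-subgroup of $D$ and, being maximal, contains
every element of order $p$ in $D$. The complex in the next proof is
modeled on those of \cite{BCpd}.

\begin{lemma}\label{lem:D}
Every non-nilpotent element of even degree in $\HHH^*(D,k)$ is a
nonzerodivisor. Every positive integer $d$ has a positive multiple $n$
such that $\HHH^{2n-2}(D,k)\neq0$.
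\end{lemma}

\begin{proof}
Duflot's theorem \cite{Duf} says that the depth of the cohomology ring
of a finite group is at least the rank of the center of a Sylow
$p$-subgroup. So $\HHH^*(D,k)$ is Cohen--Macaulay of dimension equal to
the rank of $E$, and it has no embedded primes. By Theorem
\ref{thm:quillen} its nilradical is prime. This proves the first
statement.

For the second we may take $k=\bF_p$. By the Evens--Venkov theorem,
$\HHH^*(D,\bF_p)$ is finite over $\HHH^*(D,\bZ)$, so it has a system of
parameters that lift to integral classes. Taking powers of two of them,
we obtain integral cocycles $a,b$ of the same even degree $n$, divisible
by $d$, whose classes form a regular sequence modulo $p$. Let $C$ be the
standard cochain complex of $D$ with coefficients in $\bZ$. Left cup
product with $a$ and right cup product with $b$ are commuting chain
maps. Let $C'$ be the cone of $a:C[-n]\to C$, and let $C''$ be the cone
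of $b:C'[-n]\to C'$. By regularity,
\[
\HHH^*(C''\otimes\bF_p)\cong\HHH^*(D,\bF_p)/(a,b).
\]
The rational cohomology of $C$ is $\bQ$ in degree $0$. So that of $C'$
is $\bQ$ in degrees $0$ and $n-1$, and
$\HHH^{2n-2}(C''\otimes\bQ)\cong\bQ$. The terms of $C''$ are free
abelian groups of finite rank. By the universal coefficient theorem,
$\HHH^{2n-2}(C''\otimes\bF_p)\ne0$.
\end{proof}

\begin{prop}\label{prop:class}
For every $d>0$ there is an element $h\in A$, of degree congruent to
$-2$ modulo $d$, whose annihilator is contained in $\ker\rho_E$.
\end{prop}

\begin{proof}
By the first part of Lemma \ref{lem:D}, it is enough to find $h$ of such
a degree with $\res_{G,D}(h)\ne0$. The existence of $h$ is unaffected by
field extension, so assume that $k$ is infinite. Choose
$0\ne u\in\HHH^{2n-2}(D,k)$ with $d\mid n$.

We use a norm class, as in the proof of Quillen's stratification. Regard
$S_E$ as the usual polynomial subring of $\HHH^*(E,k)$, with space of
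linear forms $k\otimes\Hom(E,\bF_p)$. Choose a nonzero linear form
$\ell$ that is an eigenvector for no element of $N_G(E)\setminus D$. Let
$f$ be the product of $\ell$ and all nonzero elements of
$\Hom(E,\bF_p)$, and let $\omega\in\HHH^*(D,k)$ be the Evens norm of
$f^{2d}$. Its degree is divisible by $2d$. Its restriction to $E$ is the
product of the $D/E$-conjugates of $f^{2d}$, which is a nonzero scalar
times a power of $f$. Therefore $\omega$ restricts to zero on every
proper subgroup of $E$. Moreover, the conjugates ${}^g\omega$, for $g$
in $\Gamma=N_G(E)/D$, have distinct nonzero images in $S_E$.

If $g\notin N_G(E)$, then every elementary abelian $p$-subgroup of
$D\cap D^g$ lies in $E\cap E^g\ne E$. So $\omega$ is nilpotent on
$D\cap D^g$, by Theorem \ref{thm:quillen}. For all large $j$, the Mackey
formula thus reduces to
\[
\res_{G,D}\tr_D^G(u\omega^j)=\sum_{g\in\Gamma}{}^gu\,({}^g\omega)^j .
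\]
Suppose that this sum is zero for $|\Gamma|$ consecutive values of $j$.
By Cramer's rule, $u$ is annihilated by the Vandermonde determinant
$\det\big(({}^g\omega)^j\big)_{g,j}$. This determinant is homogeneous
and has nonzero image in $S_E$, which contradicts Lemma \ref{lem:D}. So
$h=\tr_D^G(u\omega^j)$ works for some $j$.
\end{proof}

\begin{thm}\label{thm:infinite}
Under Hypothesis \ref{hyp}, if $V\ne\emptyset$, then the ideal $\CI$ is
not finitely generated.
\end{thm}

\begin{proof}
Let $\fp\in V$. By Theorem \ref{thm:quillen}, $\fp$ contains
$\fq=\ker\rho_E$ for some maximal $E$. Choose $\xi\in A$ of degree $d>0$
lying in no prime of $V$, and take $h$ as in Proposition
\ref{prop:class}. Since $\xi$ acts invertibly on $\CE_V$, the rule
$z\mapsto zh\sigma$ gives, for each $j\geq 0$, a linear map
\[
A^{jd}\longrightarrow\Homul_{kG}(\CE_V,\Omega^{-jd-\deg h}(k))
\cong\Homul_{kG}(\CE_V,\Omega^{2}(k)).
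\]
If $z\notin\fq$, then the annihilator of $zh$ lies in
$\fq\subseteq\fp$, and $zh\sigma\neq0$ by Lemma \ref{lem:krull}. So the
rank of the map is at least $\dim_k(A/\fq)^{jd}$. These numbers are
unbounded, because $A/\fq$ has Krull dimension at least three.

Tate duality says that $\Homul_{kG}(X,\Omega(M))$ is the $k$-dual of
$\Homul_{kG}(M,X)$ for $M$ finitely generated and $X$ arbitrary (see
\cite[Section 4]{BIKP}). Taking $M=\Omega(k)$, we find that
$\Tate^1(G,\CE_V)$ has infinite dimension. So does $R^0$, by the exact
sequence
\[
R^0\longrightarrow\Tate^1(G,\CE_V)\longrightarrow\HHH^1(G,k).
\]
If $\CI$ were finitely generated, then each $\CI^i/\CI^{i+1}$ would have
finite dimension, and so would $R^0$ by Theorem \ref{thm:main}.
\end{proof}

\section{The Cohen--Macaulay case}
In general $\CI^2$ need not be zero, as the last remark of \cite{Cend}
shows. We finish with a class of groups, including the elementary
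abelian ones, for which it is. The reason is that a divisible element
times a torsion element is zero. Benson and Carlson used the same
principle for negative Tate cohomology \cite{BCneg}.

Write $\CE_\zeta$ and $\CF_\zeta$ for the idempotent modules of
$V_G(\zeta)$. Two more facts from \cite{R} are needed. First,
$\Tate^*(G,\CF_\zeta\otimes X)\cong\Tate^*(G,X)[\zeta^{-1}]$ for any
module $X$. Second, $\CE_{W\cup W'}\cong\CE_W\oplus\CE_{W'}$ for
disjoint closed sets $W$ and $W'$.

\begin{thm}\label{thm:cm}
Under Hypothesis \ref{hyp}, if $\hgs$ is Cohen--Macaulay, then
$\CI^2=0$.
\end{thm}

\begin{proof}
Take $\zeta_1,\dots,\zeta_{r-1}$ from the proof of Lemma
\ref{lem:torsion}. Their common zero set $W_{r-1}$ is finite, so they
form a regular sequence on $\hgs$, and on its summand $A$. Choose
$\xi\in A$ of positive degree lying in every prime of
$W_{r-1}\setminus V$ and in no prime of $V$. Let $X_0=\CF_\xi$ and
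$X_i=\CE_{\zeta_i}\otimes X_{i-1}$. Then
$X_{r-1}\cong\CE_{W_{r-1}}\otimes\CF_\xi\cong\CE_V$.

Put $Q_i=\Tate^*(G,X_i)$, so that $Q_0=\hgs[\xi^{-1}]$. We claim that,
up to a shift in degree,
\[
Q_i\cong Q_0\otimes_A (A[\zeta_1^{-1}]/A)\otimes_A\dots
\otimes_A (A[\zeta_i^{-1}]/A) .
\]
If this holds for $i-1$, then $Q_{i-1}$ is a direct limit of the modules
$Q_0/(\zeta_1^m,\dots,\zeta_{i-1}^m)$, so $\zeta_i$ acts injectively on
it. The triangle $X_i\to X_{i-1}\to\CF_{\zeta_i}\otimes X_{i-1}$ then
identifies $Q_i$ with a shift of $Q_{i-1}[\zeta_i^{-1}]/Q_{i-1}$. This
proves the claim. Thus $\zeta_1$ acts surjectively and locally
nilpotently on $Q=\Tate^{*+1}(G,\CE_V)$, while $\xi$ acts bijectively.

Since $\zeta_1$ is regular on $\hgs$, the map $Q^n\to\HHH^{n+1}(G,k)$ is
zero for $n\ge0$, and $A\to R$ is injective by Lemma \ref{lem:frac}. So
$0\to A^n\to R^n\to Q^n\to0$ is exact for even $n\ge0$. Let $J$ be the
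ideal of elements of $R$ annihilated by a power of $\zeta_1$. Given
$\theta\in R$, write $\zeta_1^m\theta=h_1$ and $\zeta_2^m\theta=h_2$
with $h_i\in A$. Then $\zeta_2^mh_1=\zeta_1^mh_2$. Regularity gives
$h_1=\zeta_1^mh$ for some $h\in A$, and $\theta-h\in J$. Hence
$R=A\oplus J$. It follows that $\CI=J^0$, and that $J^n\cong Q^n$ for
even $n\geq0$, compatibly with the action of $A$.

Now let $\theta,\theta'\in\CI$, with $\zeta_1^m\theta'=0$. For large $j$
we have $\xi^j\theta=\zeta_1^m\phi$ for some $\phi\in J$. Then
$\xi^j\theta\theta'=0$. As $\xi$ acts injectively on $J$, we conclude
that $\theta\theta'=0$.
\end{proof}

\end{document}
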